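\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{High-dimensional Confidence Sets for Arbitrary Distributions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of finding, from samples of an arbitrary distribution on $\R^d$,
a set of small volume that carries a prescribed probability mass. Gao, Shan, Srinivas
and Vijayaraghavan showed that, with a little slack in coverage, one can efficiently
find an ellipsoid whose volume is within a factor $\exp(\widetilde O(\sqrt d))$ of
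that of the best Euclidean ball.

We prove their theorem in half a page. Our ellipsoid is centered at a sample point and
its shape is given by a single formula. The analysis consists of Pythagoras' theorem,
Markov's inequality and the AM--GM inequality. It gives the volume factor
$\exp(2\sqrt{d/\gamma})$ for coverage slack $\gamma$, with no logarithmic loss and no
dependence on the coverage level. Separately, we show that iterating the same idea
lowers the factor to $e^2(3d)^{1/\gamma}$, which is polynomial in $d$ for fixed slack.
\end{abstract}

\section{Introduction}

Let $\D$ be a distribution on $\R^d$, about which nothing is assumed, and let
$\delta\in(0,1)$. A \emph{confidence set} at level $\delta$ is a set $S$ with
$\D(S)\ge\delta$, and the smaller its Lebesgue measure $\vol(S)$, the more informative
it is. Such sets are used in support estimation, robust statistics and conformal
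prediction. The smallest one cannot in general be learned from samples, so one asks to
do nearly as well as the best member of a simple family.

\paragraph{Competing with Euclidean balls.}
We work in the framework of \citet{GSSV25}.

\begin{tcolorbox}
A learner is \textbf{$\Gamma$-competitive with balls}, with slack $\gamma$, if from
i.i.d.\ samples of $\D$ it produces, with high probability, a set $S$ such that
$\D(S)\ge\delta$ and
\[
\vol(S)^{1/d}\le\Gamma\cdot\vol(B)^{1/d}
\qquad\text{for every ball $B$ with }\D(B)\ge\delta+\gamma .
\]
\end{tcolorbox}

The set $S$ need not be a ball. The main theorem of \citet[Theorem~1.1]{GSSV25} is that
$n=\Omega(d^2/\gamma^2)$ samples and polynomial time suffice for
\begin{equation}\label{eq:old}
\Gamma=1+O\big(d^{-1/2+o(1)}(\gamma\delta)^{-1}\big)
\end{equation}
against all balls of mass at least $\delta+\gamma+O(\sqrt{d^2/n})$.

\subsection{Our Results}

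Our main contribution is a short proof of this theorem, in the following sharper form.

\begin{theorem}[Competing with Euclidean balls]\label{thm:main}
There are an absolute constant $C$ and an algorithm using $O(n^2d^2+nd^3)$ arithmetic
operations with the following property. Given $\delta,\gamma,\beta\in(0,1)$ and $n$
i.i.d.\ samples from any distribution $\D$ on $\R^d$, put
$\eta=C\sqrt{(d^2+\ln(1/\beta))/n}$. With probability at least $1-\beta$, the
algorithm returns a set $S$ such that $\D(S)\ge\delta$ and
\[
\vol(S)^{1/d}\le\Big(1+\frac{2}{\sqrt{\gamma d}}\Big)\vol(B)^{1/d}
\qquad\text{for every ball $B$ with }\D(B)\ge\delta+\gamma+2\eta .
\]
The set $S$ is an ellipsoid whenever $\delta+\gamma+2\eta\le1$.
\end{theorem}

Taking $\beta=e^{-d^2}$ gives $\eta=O(\sqrt{d^2/n})$. Since
$2/\sqrt{\gamma d}\le 2d^{-1/2}(\gamma\delta)^{-1}$, Theorem~\ref{thm:main} implies
\eqref{eq:old} for all values of the parameters. For $n$ a large enough multiple of
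$d^2/\gamma^2$, running it with slack $\gamma/2$ also absorbs the term $2\eta$.

The proof is Lemma~\ref{lem:cyl} together with Section~\ref{sec:main}. The only result
it imports is the textbook uniform convergence bound for passing from the sample to
$\D$, which the original proof also uses.

\paragraph{A polynomial volume factor.}
The argument can be iterated, and this improves the volume factor exponentially when
$\gamma$ is fixed. The next theorem is proved in Section~\ref{sec:poly} and plays no
part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Polynomial factor in volume]\label{thm:poly}
There is an algorithm running in time $\mathrm{poly}(n,d,1/\gamma)$ for which
Theorem~\ref{thm:main} holds with the volume bound replaced by
$\vol(S)\le e^2(3d)^{1/\gamma}\vol(B)$.
\end{theorem}

\citet{GSSV25} ask whether a constant factor in volume is achievable. We do not settle
this question.

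\subsection{Prior and Related Approaches}

\paragraph{The original proof.}
The closest work is that of \citet{GSSV25}; we use the numbering of its arXiv version.
Their algorithm tries $n^2$ coarse balls. For each, it diagonalizes the covariance of
the enclosed points, shrinks the eigendirections above a threshold, and fits a ball
around the transformed mean. The analysis shows that the mean can stand in for the
unknown center (their Lemma~2.1). It then controls how the mean and the covariance
change on passing to the points of the optimal ball (Lemma~3.3 and Claim~3.4), combines
these estimates (Lemma~3.6), and bounds the distortion caused by the threshold
(Section~4).

We keep their plan of stretching a ball along directions in which the data are spread
out and paying for the stretch with a trace bound. Their Lemma~2.1 is also the source of
the idea of applying Pythagoras' theorem and a second moment bound along one direction.
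Our proof needs no coarse balls, no eigenvalue threshold and no mean, and so it needs
none of the estimates that go with them.

\paragraph{Other algorithms.}
Coresets give a \emph{ball} with $\Gamma=1+\widetilde O(1/\log d)$ for fixed
$\delta,\gamma$ \citep{BHI02,Ding20}. \citet{GSSV25b} compete with ellipsoids of bounded
condition number, using semidefinite duality and a Brascamp--Lieb inequality. Their
guarantee loses a multiplicative factor in miscoverage and does not contain
\eqref{eq:old}. We know of no earlier proof of \eqref{eq:old} besides the original one.

\paragraph{Borrowed tools.}
Our shape matrix is the identity plus a multiple of the \emph{spatial sign covariance
matrix} of robust statistics \citep{VKO00}; see \citet{ESD26} for recent work on it as a
shape estimator. Up to scale, our matrix is the first iterate of the shrinkage estimator
of \citet{CWH11}. Bounding the determinant of such a matrix by its trace is routine in
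online learning \citep[e.g.,][]{APS11}. The repeated rescaling in
Section~\ref{sec:poly} is in the spirit of the rescaled perceptron \citep{DV08} and of
algorithms for the Forster transform \citep{DTK23}.

\section{Technical Overview}

Throughout, $Y$ is a list of $n$ points in $\R^d$, counted with multiplicity. Balls and
ellipsoids are closed and may have radius zero. Running times count operations on real
numbers. A matrix $T$ is a \emph{contraction} if $\|Tx\|\le\|x\|$ for all $x$.

We make no attempt to locate the center of the unknown ball. Wherever the origin is
placed, a ball lies in the cylinder of the same radius around the line joining the
origin to its center. A wrong center therefore causes error in only one direction, and
this remains true after a contraction.

\begin{lemma}[A ball lies in a cylinder]\label{lem:cyl}
For every contraction $T$ and every ball $B=B(c,R)$ there is a unit vector $u$ such that
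\[
\|Tx\|^2\le R^2+\langle u,Tx\rangle^2\qquad\text{for all }x\in B .
\]
\end{lemma}

\begin{proof}
Choose $u$ so that the line $\R u$ contains $Tc$. By Pythagoras,
$\|Tx\|^2-\langle u,Tx\rangle^2$ is the squared distance from $Tx$ to this line. It is
thus at most $\|Tx-Tc\|^2\le\|x-c\|^2\le R^2$.
\end{proof}

The direction $u$ is unknown, so we want the points $Ty$ to have small second moment in
every direction. This is automatic if $T=M^{-1/2}$, where $M$ is the identity plus a
multiple of the second moment matrix of the data. The identity term makes $T$ a
contraction, and the other term makes the second moments small.

Distant outliers could make $\det M$ huge, so we scale each point to unit length before
forming $M$. This bounds the trace of $M$ regardless of the data. If the origin is a
data point in $B$, every point of $B$ has length at most $2R$, so the scaling costs only
a constant. These observations lead to the following statement about finite point sets.

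\begin{theorem}[A small ellipsoid for $n$ points]\label{thm:points}
Let $\delta,\gamma>0$ with $\delta+\gamma\le1$, and put $\eps=2/\sqrt{\gamma d}$.
Algorithm \textsc{Sign\_Ellipsoid} returns an ellipsoid $E$ that contains at least
$\delta n$ points of $Y$ and satisfies
\[
\vol(E)^{1/d}\le(1+\eps)\vol(B)^{1/d}
\]
for every ball $B$ containing at least $(\delta+\gamma)n$ points of $Y$.
\end{theorem}

With $(\delta(1-\gamma),\gamma\delta)$ in place of $(\delta,\gamma)$, this also gives
the finite version stated by \citet[Theorem~2.2]{GSSV25}, with factor
$1+2/\sqrt{\gamma\delta d}$.

\section{Finding Confidence Sets $(1+2/\sqrt{\gamma d})$-Competitive with Balls}
\label{sec:main}

Theorem~\ref{thm:main} reduces to Theorem~\ref{thm:points} in the usual way. The sets
$\{x:q(x)\le0\}$, with $q$ a polynomial of degree at most two, include all balls and
ellipsoids and have VC-dimension at most $\binom{d+2}{2}$. The uniform convergence
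theorem for VC classes \citep[Chapters~2--4]{DL01} therefore reads as follows.

\begin{fact}[Uniform convergence]\label{fact:vc}
For an absolute constant $C$, if $Y$ consists of $n$ i.i.d.\ samples from $\D$, then
with probability at least $1-\beta$ every ellipsoid $E$ satisfies
$\big|\,|E\cap Y|/n-\D(E)\big|\le\eta:=C\sqrt{(d^2+\ln(1/\beta))/n}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta+\gamma+2\eta>1$, there is no ball to compete with, and we return $\R^d$.
Otherwise apply Theorem~\ref{thm:points} to the sample with coverage $\delta+\eta$ and
slack $\gamma$. On the event of Fact~\ref{fact:vc}, the output has mass at least
$\delta$, and every ball of mass at least $\delta+\gamma+2\eta$ contains at least
$(\delta+\eta+\gamma)n$ sample points.
\end{proof}

\begin{tcolorbox}
\begin{center}\textbf{Algorithm} \textsc{Sign\_Ellipsoid}\end{center}
\textbf{Input:} points $Y$, coverage $\delta$, slack $\gamma$.
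Let $\eps=2/\sqrt{\gamma d}$.\\
\textbf{Output:} an ellipsoid containing at least $\delta n$ points of $Y$.
\begin{enumerate}
\item For each $p\in Y$, form
\[
M_p=I+\frac{\eps d}{n}\sum_{y\in Y,\ y\ne p}\frac{(y-p)(y-p)^\top}{\|y-p\|^2},
\qquad
E_p=\{x:(x-p)^\top M_p^{-1}(x-p)\le r_p^2\},
\]
where $r_p\ge0$ is the least value for which $E_p$ contains at least $\delta n$ points
of $Y$.
\item Return the $E_p$ of least volume.
\end{enumerate}
\end{tcolorbox}

Each $p$ costs one matrix inverse, one determinant and $O(nd^2)$ further operations,
which gives the running time in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Every $E_p$ has the required coverage. Let $B$ be a ball of radius $R$ such that
$Y^\star=Y\cap B$ has at least $(\delta+\gamma)n$ points, and take any $p\in Y^\star$.
Translate so that $p=0$, and write $M=M_p$. We bound the two factors in
\begin{equation}\label{eq:vol}
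\vol(E_p)^{1/d}=r_p\cdot(\det M)^{1/(2d)}\cdot\vol(B(0,1))^{1/d}.
\end{equation}

\emph{The determinant.} Each summand in the definition of $M$ has trace one. By AM--GM,
\[
(\det M)^{1/d}\le\frac{\tr M}{d}\le1+\eps .
\]

\emph{The radius.} Since $M\succeq I$, the symmetric matrix $T=M^{-1/2}$ is a
contraction. Take $u$ from Lemma~\ref{lem:cyl} and put $w=Tu$. Then $w^\top Mw=1$, and
\begin{equation}\label{eq:excess}
y^\top M^{-1}y\le R^2+\langle w,y\rangle^2\qquad\text{for all }y\in Y^\star .
\end{equation}
As $0\in B$, every $y\in Y^\star$ has $\|y\|\le2R$. Hence
\[
\sum_{y\in Y^\star}\langle w,y\rangle^2
\;\le\;4R^2\sum_{y\in Y,\ y\ne0}\frac{\langle w,y\rangle^2}{\|y\|^2}
\;\le\;4R^2\cdot\frac{n}{\eps d}\,w^\top Mw
\;=\;\gamma n\cdot\eps R^2,
\]
where the last step uses $\eps^2=4/(\gamma d)$. So at most $\gamma n$ points of
$Y^\star$ have $\langle w,y\rangle^2>\eps R^2$. At least $\delta n$ points remain, and
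by \eqref{eq:excess} they satisfy $y^\top M^{-1}y\le(1+\eps)R^2$. Thus
$r_p^2\le(1+\eps)R^2$.

Substituting both bounds in \eqref{eq:vol} gives
$\vol(E_p)^{1/d}\le(1+\eps)\vol(B)^{1/d}$.
\end{proof}

\section{Iterated Contraction and a Polynomial Volume Factor}\label{sec:poly}

In Section~\ref{sec:main} the contraction was chosen in one step. We now build it
gradually, and weight each point by the reciprocal of the amount by which it sticks out
of the target ball. By Lemma~\ref{lem:cyl}, every point of $B$ that sticks out then
contributes at least $1$ to the second moment in one common direction. As in
\citet{GSSV25}, we treat eigenvector computation as a polynomial time primitive.

\begin{tcolorbox}
\begin{center}\textbf{Algorithm} \textsc{Squeeze}\end{center}
\textbf{Input:} points $Y$, slack $\gamma$, center $p$, radius $\rho>0$.\\
\textbf{Output:} an ellipsoid $E$.
\begin{enumerate}
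\item Set $X=\{(y-p)/\rho: y\in Y,\ \|y-p\|\le2\rho\}$, $T=I$ and $\theta=1/(4d)$.
\item For $x\in X$, put $h(x)=\|Tx\|^2-1$, and call $x$ \emph{active} if $h(x)>2/d$. Let
\[
Q=\sum_{x\text{ active}}\frac{(Tx)(Tx)^\top}{h(x)} .
\]
\item If $\lambda_{\max}(Q)>\gamma n$, take a top unit eigenvector $v$ of $Q$, replace
$T$ by $(I-\theta vv^\top)^{1/2}\,T$, and go back to step 2.
\item Return $E=\{y:\|T(y-p)\|^2\le(1+2/d)\rho^2\}$.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}[Squeezing is cheap and loses few points]\label{lem:squeeze}
\textsc{Squeeze} updates $T$ at most $4d\ln(3d)/\gamma$ times, and
$\vol(E)\le e\,(3d)^{1/\gamma}\vol(B(p,\rho))$. If $B$ is a ball of radius at most
$\rho$ that contains $p$, then $E$ contains all but at most $\gamma n$ points of
$Y\cap B$.
\end{lemma}

\begin{proof}
The matrix $T$ is always a contraction, so $\|Tx\|\le2$ and $h(x)\le3$ on $X$. Therefore
\[
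\Phi=\sum_{x\in X}\ln\max\{1,\,d\cdot h(x)\}
\]
stays in $[0,n\ln(3d)]$. An update lowers $h(x)$ by
$\Delta(x)=\theta\langle v,Tx\rangle^2\in[0,1/d]$, so no term of $\Phi$ increases. If $x$
is active, then $h(x)-\Delta(x)>1/d$, and its term drops by
$-\ln(1-\Delta(x)/h(x))\ge\Delta(x)/h(x)$. Summing over active points, $\Phi$ drops by
at least $\theta\,v^\top Qv>\theta\gamma n$. The number $N$ of updates thus satisfies
$\theta N\le\ln(3d)/\gamma$. Using $1-\theta\ge e^{-2\theta}$, we get
\[
\frac{\vol(E)}{\vol(B(p,\rho))}
=(1+2/d)^{d/2}(1-\theta)^{-N/2}\le e\cdot e^{\theta N}\le e\,(3d)^{1/\gamma}.
\]

For the last claim, the ball $B'=(B-p)/\rho$ has radius at most $1$ and contains $0$,
so the image of every point of $Y\cap B$ lies in $X$. Apply Lemma~\ref{lem:cyl} to $B'$
and the final $T$. It gives a unit vector $u$ with $h(x)\le\langle u,Tx\rangle^2$ for
all $x\in X\cap B'$. Each active point of $X\cap B'$ therefore contributes at least $1$
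to $u^\top Qu\le\gamma n$, so there are at most $\gamma n$ of them. The inactive points
correspond to points of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By the reduction in Section~\ref{sec:main}, it suffices to find an ellipsoid as in
Theorem~\ref{thm:points} with the new volume bound. If some point occurs at least
$\delta n$ times in $Y$, return that point. Otherwise run \textsc{Squeeze} with center
$p$ and radius $\rho=j\|p-q\|/(2d)$, for all $p\ne q$ in $Y$ and all
$j\in\{d,\dots,2d\}$. Return the smallest output that contains at least $\delta n$
points.

Let $B$ be a ball such that $Y^\star=Y\cap B$ has at least $(\delta+\gamma)n$ points. We
may assume that $B$ is the smallest ball enclosing $Y^\star$. Its radius $R$ is positive,
since no point occurs $\delta n$ times. Take $p\in Y^\star$, and let $q\in Y^\star$ be
farthest from $p$, so that $R\le\|p-q\|\le2R$. The radii tried for this pair start at or
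below $R$, end at or above $R$, and are at most $R/d$ apart. One of them therefore lies
in $[R,(1+1/d)R]$. By Lemma~\ref{lem:squeeze}, the corresponding output contains at
least $\delta n$ points and has volume at most
\[
e\,(3d)^{1/\gamma}(1+1/d)^d\vol(B)\le e^2(3d)^{1/\gamma}\vol(B).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2011)]{APS11}
Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari.
Improved algorithms for linear stochastic bandits. In \emph{NeurIPS}, 2011.

\bibitem[B\u{a}doiu et~al.(2002)]{BHI02}
M.~B\u{a}doiu, S.~Har-Peled and P.~Indyk.
Approximate clustering via core-sets. In \emph{STOC}, 2002.

\bibitem[Chen et~al.(2011)]{CWH11}
Y.~Chen, A.~Wiesel and A.~O. Hero.
Robust shrinkage estimation of high-dimensional covariance matrices.
\emph{IEEE Transactions on Signal Processing}, 59(9), 2011.

\bibitem[Devroye and Lugosi(2001)]{DL01}
L.~Devroye and G.~Lugosi.
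\emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem[Diakonikolas et~al.(2023)]{DTK23}
I.~Diakonikolas, C.~Tzamos and D.~M. Kane.
A strongly polynomial algorithm for approximate Forster transforms and its application
to halfspace learning. In \emph{STOC}, 2023. arXiv:2212.03008.

\bibitem[Ding(2020)]{Ding20}
H.~Ding.
A sub-linear time framework for geometric optimization with outliers in high dimensions.
In \emph{ESA}, 2020.

\bibitem[Dunagan and Vempala(2008)]{DV08}
J.~Dunagan and S.~Vempala.
A simple polynomial-time rescaling algorithm for solving linear programs.
\emph{Mathematical Programming}, 114, 2008.

\bibitem[Elmerraji et~al.(2026)]{ESD26}
J.~Elmerraji, J.~C. Spall and M.~D\'iaz.
High-dimensional regularization of the spatial sign covariance matrix for robust shape
estimation. arXiv:2610.02633, 2026.

\bibitem[Gao et~al.(2025a)]{GSSV25}
C.~Gao, L.~Shan, V.~Srinivas and A.~Vijayaraghavan.
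Computing high-dimensional confidence sets for arbitrary distributions.
In \emph{COLT}, PMLR 291:2227--2269, 2025. arXiv:2504.02723.

\bibitem[Gao et~al.(2025b)]{GSSV25b}
C.~Gao, L.~Shan, V.~Srinivas and A.~Vijayaraghavan.
Learning confidence ellipsoids and applications to robust subspace recovery.
arXiv:2512.16875, 2025.

\bibitem[Visuri et~al.(2000)]{VKO00}
S.~Visuri, V.~Koivunen and H.~Oja.
Sign and rank covariance matrices.
\emph{Journal of Statistical Planning and Inference}, 91(2), 2000.

\end{thebibliography}

\end{document}
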